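\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Endpoint estimates for the Stokes flow]{On endpoint estimates for the Stokes flow in a space of bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35K90, 76D07}
\keywords{Stokes semigroup, Helmholtz projection, composition operator, BMO, exterior domains, Lipschitz domains}

\begin{abstract}
Let $S(t)$ be the Stokes semigroup and $\p$ the Helmholtz projection. We prove that $S(t)\p\D$ maps $BMO$ to $L^\infty$ with norm at most $Ct^{-1/2}$, for all $t>0$, in every bounded or exterior $C^1$-domain in $\R$, $n\geq2$. Lipschitz boundaries are allowed for $n\le 3$. We also obtain the corresponding estimates for H\"older data, with the optimal range of exponents. For general uniformly $C^1$-domains, we show that each of these estimates, on a finite time interval and with inhomogeneous norms, is equivalent to one integrability condition for the Neumann problem.
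\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a domain in $\R$, $n\geq 2$. Our subject is the Stokes system
\begin{equation}\label{stokes}
\begin{aligned}
\partial_t v-\Delta v+\nabla p=0,\quad \D v&=0&&\text{in }\Omega\times(0,\infty),\\
v&=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}
\end{equation}
with initial velocity $\p\D F$. Here $\p$ is the orthogonal projection of $L^2(\Omega)$ onto $L^2_\sigma(\Omega)$, and $\Q=I-\p$. We write $V$ for the closure of $C^\infty_{c,\sigma}(\Omega)$ in $W^{1,2}$, $A$ for the Stokes operator with form domain $V$, and $S(t)=e^{-tA}$. For a matrix field $F\in L^2$, the composition is defined by
\[
(S(t)\p\D F,g)=-(F,\nabla S(t)\p g),\qquad g\in L^2(\Omega).
\]
The norm of $L^q(\Omega)$ is denoted by $\|\cdot\|_q$. For $0\le\alpha<1$ and $F$ defined on $\R$ we set
\[
[F]_\alpha=\sup_{x\in\R,\,r>0}r^{-\alpha-\frac n2}\big\|F-F_{B_r(x)}\big\|_{L^2(B_r(x))},\qquad
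\|F\|_{(\alpha)}=[F]_\alpha+\sup_{x\in\R}\|F\|_{L^2(B_1(x))},
\]
where $F_B$ is the mean over $B$. Thus $[F]_0$ is the $BMO$ semi-norm, and $[F]_\alpha$ is equivalent to the H\"older semi-norm for $\alpha>0$. Our first result reads as follows.

\begin{thm}\label{T1}
Let $\Omega\subset\R$, $n\ge2$, be a bounded or an exterior domain of class $C^1$, and let $0\le\alpha<1$. There is a constant $C$ such that
\begin{equation}\label{main}
\big\|S(t)\p\D F\big\|_{\infty}\le \frac{C}{t^{\frac{1-\alpha}{2}}}\,[F]_\alpha
\end{equation}
for all $t>0$ and $F\in L^2(\R)$. In particular,
\begin{equation}\label{end}
\big\|S(t)\p\D F\big\|_{\infty}\le Ct^{-\frac12}\|F\|_{\infty},\qquad
\big\|\nabla S(t)\p g\big\|_{1}\le Ct^{-\frac12}\|g\|_{1}
\end{equation}
for all $t>0$, $F\in L^\infty\cap L^2(\Omega)$ and $g\in L^1\cap L^2(\Omega)$.
\end{thm}

The second inequality in \eqref{end} extends the composition, with the same bound, to every $F\in L^\infty(\Omega)$. Consequently the Duhamel term of the Navier--Stokes equations is bounded by $Ct^{1/2}\sup\|v\|_\infty^2$, as in the whole space.

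Abe \cite[Theorem 1.1]{A} proved
\begin{equation}\label{abe}
\|S(t)\p\partial_j f\|_\infty\le Ct^{-\frac{1-\alpha}{2}}\|f\|_\infty^{1-\alpha}\|\nabla f\|_\infty^{\alpha},\qquad 0<\alpha<1,
\end{equation}
in bounded and exterior $C^3$-domains, for $f\in W^{1,2}$ in the $W^{1,\infty}$-closure of $C_c^\infty(\Omega)$. In exterior domains his estimate is for bounded time intervals. Theorem \ref{T1} contains \eqref{abe}. It adds the endpoint $\alpha=0$ and all times, including the exterior problem in the plane, and it imposes no boundary condition on $F$.

The endpoint with bounded $F$ is classical in $\R$ \cite{GIM} and in a half space \cite{So,BJ}. The closest result for curved boundaries that we know is due to Breit and Gaudin \cite[Corollary 6.18]{BG}. They proved the $L^1$-estimate in \eqref{end} for solenoidal $g$ in bounded $C^{1,\gamma}$-domains; see also \cite{BiG}. For the semigroup $S(t)$ itself on bounded solenoidal fields, we refer to \cite{AG,AGH} for smooth domains, to \cite{GS,Sh2} for $C^1$-domains and bounded Lipschitz domains with $n\le3$, and to \cite{BH,A2} for large times in smooth exterior domains.

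In a Lipschitz domain, the range of $\alpha$ is limited by the H\"older exponent $\beta_\Omega\in(0,1]$ of the Neumann problem, defined in Section \ref{prelim}. It equals $1$ for $C^1$-domains and exceeds $1/2$ in the plane.

\begin{thm}\label{T2}
Let $\Omega$ be a bounded or an exterior Lipschitz domain in $\R$, $n=2,3$. Then \eqref{main} holds for $0\le\alpha<\beta_\Omega$ and all $t>0$, and so does \eqref{end}.

The exponents $\alpha\in[0,1)$ for which \eqref{main} holds in every such domain are exactly $0\le\alpha\le1/2$ if $n=2$, and $\alpha=0$ if $n=3$. For $\alpha=1$, the estimate fails in every domain.
\end{thm}

For general unbounded domains, Abe \cite[Theorem 1.3]{A} assumed a uniformly $C^3$ boundary and a family of a priori estimates for the Neumann problem, called strong admissibility. We replace this by a condition that is also necessary. Let $d$ be the distance to $\partial\Omega$, and choose the unit of length small compared with the boundary charts. We call $\Omega$ \emph{$L^1$-admissible} if the finite energy solution of $\Delta h=\zeta$, $\partial h/\partial n=0$ satisfies
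\begin{equation}\label{N}
\int_{\Omega\cap\{d<2\}}|\nabla h|+\int_{\Omega\cap\{d>1\}}|\nabla^2h|\le C\|\zeta\|_2
\end{equation}
whenever $\zeta$ has mean zero and is supported in a unit ball (Definition \ref{def}).

\begin{thm}\label{T3}
Let $\Omega\subset\R$ be a uniformly $C^1$-domain with $n\ge2$, or a uniformly Lipschitz domain with $n=2,3$. Consider the estimate
\begin{equation}\label{S}
\big\|S(t)\p\D F\big\|_{\infty}\le \frac{C}{t^{\frac{1-\alpha}{2}}}\,\|F\|_{(\alpha)},\qquad 0<t\le T_0,\quad F\in L^2(\R).
\end{equation}

\noindent{\rm(i)} If $\Omega$ is $L^1$-admissible, then \eqref{S} holds for all $\alpha\in[0,\beta_\Omega)$ and $T_0<\infty$. Conversely, if \eqref{S} holds for some $\alpha\in[0,1)$ and some $T_0>0$, then $\Omega$ is $L^1$-admissible.

\noindent{\rm(ii)} For each $\alpha\in(0,1)$, the estimate \eqref{S} holds if and only if the potential $\Phi$ of $\nabla\Phi=\Q\D F$ satisfies
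\begin{equation}\label{H}
|\Phi(x)-\Phi(y)|\le C|x-y|^\alpha\|F\|_{(\alpha)}
\end{equation}
for all $F\in W^{1,2}(\R)$ and $x,y\in\Omega$ with $|x-y|\le1$.
\end{thm}

In a uniformly $C^1$-domain, therefore, \eqref{S} holds either for every $\alpha\in[0,1)$ or for none. The second alternative occurs in layers of dimension $n\ge3$. Remarks \ref{final} relate our condition to that of \cite{A} and state what is left open.

Let us outline the proofs. We work with the resolvent problem
\begin{equation}\label{res}
\lambda u-\Delta u+\nabla p=\D F,\qquad u\in V,\qquad \ell=|\lambda|^{-1/2}.
\end{equation}
For small $\ell$ we localize on balls of radius $N\ell$, with $N$ large, and control the pressure by the Neumann problem. This strategy is due to Abe, Giga and Hieber \cite{AGH}. Geng and Shen \cite{GS} introduced pressure estimates for averages above the scale $\ell$. Our version uses only $L^2$-averages at the scale $N\ell$, and needs no $L^q$ resolvent theory. If $\E$ is the supremum of these averages of $|\nabla u|+\ell^{-1}|u|$, the oscillation of $p$ is bounded by $CN^{1/2}\E$ plus data. The local energy inequality gains a factor $N^{-1}$, so the pressure is absorbed.

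For large $\ell$ in an exterior domain we compare $u$ with the whole space solution. In the plane, a logarithm is cancelled by the smallness of the net force on the obstacle. This is the Stokes paradox, which was also used in \cite{A2}. For the converse in Theorem \ref{T3}, we test the flow with forces placed in boundary strips of many different widths at once.

Section 2 treats the Neumann problem and Section 3 the Helmholtz projection. Section 4 collects local estimates for the Stokes equations. The a priori estimates are proved in Section 5, and their necessity and optimality in Section 6.

\section{$L^1$-admissible domains}

\subsection{Preliminaries}\label{prelim}
A domain $\Omega\neq\R$ is \emph{uniformly Lipschitz} if there are $r_*,K>0$ with the following property. For each $z\in\partial\Omega$, after a rigid motion, $\Omega$ agrees in $B_{r_*}(z)$ with a set $\{y_n>\psi(y')\}$, where $\|\nabla\psi\|_{L^\infty}\le K$. It is \emph{uniformly $C^1$} if the functions $\nabla\psi$ also have a common modulus of continuity. From now on $\Omega$ is uniformly Lipschitz, and $\Omega_r(x)=\Omega\cap B_r(x)$. Integrals are over $\Omega$ unless indicated otherwise.

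The estimates \eqref{main} and \eqref{S} keep their form under dilations. We choose the unit of length small compared with $r_*$. In the $C^1$ case we take it so small that the graphs are as flat as Lemma \ref{sup} requires. Then there is $\Lambda\ge2$ for which the following standard facts hold when $0<s\le r\le10$.

\begin{itemize}
\item[(a)] For $x\in\Omega$ we have $|\Omega_r(x)|\ge cr^n$. There is a Lipschitz domain $D$ with $\Omega_r(x)\subset D\subset\Omega_{\Lambda r}(x)$ which is star-shaped with respect to a ball of radius $r/\Lambda$. On $D$ the Poincar\'e inequality and the Ne\v{c}as inequality $\inf_c\|p-c\|_{L^2}\le C\|\nabla p\|_{W^{-1,2}}$ hold with scale invariant constants \cite[Chapter III]{Ga}.
\item[(b)] For $x\in\R$, the set $B_r(x)\cap\{d\le3s\}$ is covered by $C(r/s)^{n-1}$ balls of radius $s$. For $z\in\partial\Omega$, the set $B_r(z)\setminus\overline\Omega$ contains a ball of radius $r/\Lambda$.
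\end{itemize}

We use the quantities
\begin{gather*}
M_r(f)=\sup_{x\in\Omega}r^{-\frac n2}\|f\|_{L^2(\Omega_r(x))},\\
\osc(\Phi;x,r)=\inf_{c}r^{-\frac n2}\|\Phi-c\|_{L^2(\Omega_r(x))},\qquad O_r(\Phi)=\sup_{x\in\Omega}\osc(\Phi;x,r).
\end{gather*}
By covering, $M_R(f)\le CM_r(f)$ and $M_r(f)\le(R/r)^{n/2}M_R(f)$ for $r\le R$. By (b),
\begin{equation}\label{cover}
\|f\|_{L^2(\Omega_R(x)\cap\{d<2s\})}\le C(sR^{n-1})^{\frac12}M_s(f),\qquad s\le R\le1.
\end{equation}
An \emph{$\varepsilon$-partition} consists of a maximal $\varepsilon/2$-separated set $\{x_j\}\subset\Omega$ and smooth functions $\eta_j\ge0$, supported in $B_\varepsilon(x_j)$, with $\sum\eta_j=1$ and $|\nabla\eta_j|\le C/\varepsilon$ in $\Omega$.

We say that $h\in W^{1,2}(\Omega_r(x))$ \emph{solves $\Delta h=\zeta$ in $\Omega_r(x)$ with the Neumann condition} if $\int\nabla h\cdot\nabla\varphi=-\int\zeta\varphi$ for all $\varphi\in W^{1,2}(\Omega_r(x))$ vanishing near $\partial B_r(x)$. If $\zeta=0$, we call $h$ \emph{Neumann-harmonic}. After flattening the boundary and reflecting, the De Giorgi--Moser theory gives $\beta>0$ such that
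\begin{equation}\label{DG}
\osc(h;x,r)\le C(r/R)^\beta\osc(h;x,R),\qquad 0<r\le R\le1,
\end{equation}
for $h$ Neumann-harmonic in $\Omega_R(x)$. We let $\beta_\Omega$ be the supremum of the $\beta<1$ for which \eqref{DG} holds with some $C$. Moser's local bound and the Caccioppoli and Poincar\'e inequalities also give, after enlarging $\Lambda$,
\begin{equation}\label{RH}
\|\nabla h\|_{L^2(\Omega_r(x))}\le Cr^{-\frac n2}\|\nabla h\|_{L^1(\Omega_{\Lambda r}(x))},\qquad r\le1,
\end{equation}
for $h$ Neumann-harmonic in $\Omega_{\Lambda r}(x)$.

In a uniformly $C^1$-domain the flattened equation has uniformly continuous coefficients, so $\beta_\Omega=1$. If $n=2$, the harmonic conjugate of $h$ is locally constant on $\partial\Omega$. A barrier in a sector then gives $\beta_\Omega\ge\pi/(\pi+2\arctan K)>1/2$.

\subsection{The Neumann problem}
For $x\in\Omega$ and $R\le1$, let $Z_R(x)$ be the set of real functions $\zeta$ which vanish outside $\Omega_R(x)$ and satisfy $\int\zeta=0$, $\|\zeta\|_2=1$. By (a) there is $h=h_\zeta$, unique up to a constant, with $\nabla h\in L^2(\Omega)$ and $\int\nabla h\cdot\nabla\varphi=-\int\zeta\varphi$ whenever $\nabla\varphi\in L^2(\Omega)$. It satisfies
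\begin{equation}\label{dual}
\|\nabla h\|_2\le CR,\qquad \int\Phi\,\zeta=-\int f\cdot\nabla h\quad\text{if }\nabla\Phi=\Q f .
\end{equation}
Interior estimates show that $\nabla^2h$ is square integrable on $\{d>s\}$ for each $s>0$, with a bound depending only on $s$ and $\Omega$.

\begin{defn}\label{def}
A uniformly Lipschitz domain is \emph{$L^1$-admissible} if \eqref{N} holds for $h=h_\zeta$, with one constant $C$ for all $x\in\Omega$ and $\zeta\in Z_1(x)$.
\end{defn}

\begin{prop}\label{adm}
Bounded and exterior Lipschitz domains are $L^1$-admissible. A layer $\mathbb R^{n-1}\times(0,a)$, $n\ge3$, is not.
\end{prop}

\begin{proof}
The part of \eqref{N} over a fixed bounded set is controlled by the Cauchy--Schwarz inequality. This settles bounded domains.

Let $\Omega$ be exterior, with $\partial\Omega\subset B_{R_0}$. Take $\theta\in C_c^\infty(B_{2R_0})$ equal to $1$ near $\overline{B_{R_0}}$, and let $h$ have mean zero on $\Omega\cap B_{2R_0}$. Extend all functions by zero. Then $\tilde h=(1-\theta)h$ solves $\Delta\tilde h=\zeta-\zeta_1$ in $\R$, where
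\[
\zeta_1=\theta\zeta+2\nabla\theta\cdot\nabla h+h\Delta\theta .
\]
We have $\|\zeta_1\|_2\le C$. Also $\int\zeta_1=0$, since $\int\theta\zeta$ and $\int h\Delta\theta$ both equal $-\int\nabla\theta\cdot\nabla h$. Thus $\zeta$ and $\zeta_1$ are bounded multiples of Hardy space atoms. Since $\nabla\tilde h\in L^2$, the entries of $\nabla^2\tilde h$ are double Riesz transforms of $\zeta-\zeta_1$. They are therefore bounded in $L^1(\R)$, uniformly in $x$ and $\zeta$. This proves \eqref{N}.

In a layer, \eqref{N} implies $\nabla h\in L^1(\Omega)$ by integration along vertical segments. Take $\zeta=\partial_1\phi$, with $\phi\in C_c^\infty(\Omega)$ of small support and $\int\phi\ne0$. Let bars denote integration in $x_n$. The Fourier transform of $\nabla'\bar h$ is $\xi\xi_1|\xi|^{-2}\widehat{\bar\phi}(\xi)$. It is discontinuous at $0\in\mathbb R^{n-1}$, so $\nabla h\notin L^1$.
\end{proof}

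The next lemma says that $\nabla h$ does not concentrate at the boundary. We use a translation argument in the manner of Savar\'e \cite{Sa}.

\begin{lem}\label{strip}
Let $R\le1$, and let $h$ solve $\Delta h=\zeta$ in $\Omega_{2R}(x)$ with the Neumann condition. Set $a=\|\nabla h\|_{L^2(\Omega_{2R}(x))}+R\|\zeta\|_{L^2(\Omega_{2R}(x))}$. For $0<s\le2R$,
\[
\|\nabla h\|_{L^2(\Omega_R(x)\cap\{d<s\})}\le C\Big(\frac sR\Big)^{\frac12}a,\qquad
\|\nabla^2h\|_{L^2(\Omega_R(x)\cap\{d>s\})}\le\frac{Ca}{(sR)^{\frac12}}.
\]
\end{lem}

\begin{proof}
By scaling let $R=1$, and let $h$ be real. We prove the first inequality on $\Omega_{3/2}(x)$. We may suppose that $s$ is small and that $B_2(x)$ meets $\partial\Omega$. Then $\Omega$ agrees there with $\{y_n>\psi(y')\}$.

Take $\eta\in C_c^\infty(B_{7/4}(x))$ with $\eta\ge0$ and $\eta=1$ on $B_{3/2}(x)$. For $0<t<1/8$ put $h^t(y)=h(y+te_n)$. Then $\|h^t-h\|_{L^2(\Omega_{7/4}(x))}\le ta$. Testing the equation with $\eta(h^t-h)$ gives
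\[
\int\eta\,\nabla h\cdot\nabla(h^t-h)\ge-Cta^2 .
\]
Since $2\nabla h\cdot\nabla(h^t-h)\le|\nabla h^t|^2-|\nabla h|^2$, a change of variables yields
\[
\int\eta|\nabla h|^2\le\int\eta|\nabla h^t|^2+Cta^2\le\int_{\{y_n>\psi+t\}}\eta|\nabla h|^2+Cta^2 .
\]
Hence the integral of $\eta|\nabla h|^2$ over $\{0<y_n-\psi<t\}$ is at most $Cta^2$. As $y_n-\psi(y')\le(1+K)d(y)$, the first inequality follows.

Summing interior estimates over balls of radius $\min\{d,1\}/8$, we obtain
\[
\int_{\Omega_1(x)\cap\{d>s\}}|\nabla^2h|^2\le C\int_{\Omega_{3/2}(x)\cap\{d>s/2\}}\frac{|\nabla h|^2}{\min\{d,1\}^2}+Ca^2 .
\]
The first inequality, applied on dyadic strips, bounds this by $Ca^2/s$.
\end{proof}

\section{Scale invariant estimates for the Helmholtz projection}

Let $\mathcal H$ be the space of matrix fields $G\in L^2(\Omega)$ with $\D G\in L^2(\Omega)$. For $G\in\mathcal H$ we define $\Phi[G]$ by $\nabla\Phi[G]=\Q\D G$. For $0<\rho\le r\le R\le1$ we write
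\[
|G|_\rho=|G|+\rho|\D G|,\qquad \kappa(\rho,r,R)=(r/\rho)^{\frac12}+\log(R/r).
\]

\begin{lem}\label{pair}
Let $h$ and $a$ be as in Lemma \ref{strip}. If $G\in\mathcal H$ vanishes outside $B_R(x)$, then
\[
\Big|\int\D G\cdot\nabla h\Big|\le C\kappa(\rho,r,R)\,R^{\frac n2-1}a\,M_r(|G|_\rho).
\]
\end{lem}

\begin{proof}
Let $\chi=\min\{1,(d/\rho-1)_+\}$. Integration by parts gives
\begin{equation}\label{ibp}
\int\D G\cdot\nabla h=\int(1-\chi)\D G\cdot\nabla h-\int G:(\nabla h\otimes\nabla\chi)-\int\chi\,G:\nabla^2h .
\end{equation}
The modulus is at most $\int|G|_\rho\,w$, where
\[
w=\rho^{-1}|\nabla h|1_{\{d<2\rho\}}+|\nabla^2h|1_{\{d>\rho\}}.
\]
Put $M=M_r(|G|_\rho)$, and use Lemma \ref{strip} and \eqref{cover}. The set $\{d<2r\}$ contributes at most $C(rR^{n-1})^{1/2}(\rho R)^{-1/2}aM$. Each strip $\{s\le d<2s\}$, with $s=2^kr\le R$ and $k\ge1$, contributes at most $C(sR^{n-1})^{1/2}(sR)^{-1/2}aM$. The remaining set lies in $\{d>R\}$ and contributes at most $CR^{n/2-1}aM$. Adding these bounds gives the claim.
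\end{proof}

\begin{lem}\label{loc}
Let $G\in\mathcal H$ and $M=M_r(|G|_\rho)$.

\noindent{\rm(i)} If $G$ vanishes outside $B_R(x)$, then $\osc(\Phi[G];x,R)\le C\kappa(\rho,r,R)M$.

\noindent{\rm(ii)} If $\Omega$ is $L^1$-admissible, then $O_1(\Phi[G])\le C\kappa(\rho,r,1)M$.
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{pair} and \eqref{dual}, on taking the supremum over $\zeta\in Z_R(x)$.

For (ii), let $\zeta\in Z_1(x)$, $h=h_\zeta$ and $\kappa=\kappa(\rho,r,1)$. Take an $\varepsilon$-partition with $\varepsilon=1/(4\Lambda)$. Replacing $(\rho,r)$ by $(\varepsilon\rho,\varepsilon r)$, we may assume $r\le\varepsilon$. We must bound the sum of the integrals $I_j=\int\D(\eta_jG)\cdot\nabla h$.

Boundedly many $j$ have $|x_j-x|\le2$, and for them $|I_j|\le C\kappa M$ by Lemma \ref{pair}. For the other $j$, the function $h$ is Neumann-harmonic in $\Omega_1(x_j)$. If $d(x_j)<3/2$, then Lemma \ref{pair} and \eqref{RH} give
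\[
|I_j|\le C\kappa M\int_{\Omega_{1/2}(x_j)}|\nabla h| .
\]
If $d(x_j)\ge3/2$, then the mean value property gives
\[
|I_j|=\Big|\int\eta_jG:\nabla^2h\Big|\le CM\int_{B_{1/2}(x_j)}|\nabla^2h| .
\]
These sets have bounded overlap and lie in $\{d<2\}$ and $\{d>1\}$, respectively. So \eqref{N} yields $\sum|I_j|\le C\kappa M$.
\end{proof}

\begin{prop}\label{helm}
Let $\Omega$ be $L^1$-admissible and $G\in\mathcal H$. For $0<\rho\le r\le R\le1$,
\begin{equation}\label{H1}
O_R(\Phi[G])\le C\kappa(\rho,r,R)\,M_r(|G|_\rho).
\end{equation}
If $G$ is defined on $\R$ and $0\le\alpha<\beta_\Omega$, then also
\begin{equation}\label{H2}
O_r(\Phi[G])\le C\big(r^\alpha\|G\|_{(\alpha)}+rM_r(\D G)\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$, $\beta\in(0,\beta_\Omega)$ and a constant matrix $c$. Let $R_k=2^kR$, and choose $J$ with $1/2<R_J\le1$. Take $\theta_k\in C_c^\infty(B_{R_k}(x))$ equal to $1$ on $B_{R_k/2}(x)$, with $|\theta_k|+R_k|\nabla\theta_k|\le C$. Set $\theta_{-1}=0$ and decompose
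\[
G=\sum_{k=0}^JG_k+G_\infty,\qquad G_k=(\theta_k-\theta_{k-1})(G-c),\qquad G_\infty=G-\theta_J(G-c).
\]
For $k\ge1$, the function $\Phi[G_k]$ is Neumann-harmonic in $\Omega_{R_k/4}(x)$. The function $\Phi[G_\infty]$ is Neumann-harmonic in $\Omega_{1/4}(x)$. We apply \eqref{DG} and then Lemma \ref{loc}; when $R$ is comparable to the larger radius, \eqref{DG} is not needed. With $\kappa=\kappa(\rho,r,R)$ this gives
\begin{align*}
\osc(\Phi[G];x,R)\le{}&C\sum_{k=0}^J2^{-k\beta}(\kappa+k)\,M_r\big(1_{B_{R_k}(x)}|G-c|_\rho\big)\\
&+C2^{-J\beta}(\kappa+J)\big(M_r(|G|_\rho)+|c|\big).
\end{align*}
The choice $c=0$ proves \eqref{H1}.

For \eqref{H2}, take $\rho=r=R$, $\beta>\alpha$ and $c=G_{B_r(x)}$. Comparing means over dyadic balls, we have
\[
M_r\big(1_{B_{R_k}(x)}|G-c|\big)\le C(k+1)R_k^\alpha[G]_\alpha,\qquad M_r(G)+|c|\le C(J+1)\|G\|_{(\alpha)}.
\]
The series converges because $\beta>\alpha$, and $2^{-J\beta}(J+1)^2\le Cr^\alpha$.
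\end{proof}

We fix a radial mollifier $\omega\ge0$ supported in $B_{1/2}$, and write $F_r=\omega_r*F$. Then $[F_r]_\alpha\le[F]_\alpha$, $\|F_r\|_{(\alpha)}\le\|F\|_{(\alpha)}$, and
\begin{equation}\label{moll}
M_r(F-F_r)+r\|\nabla F_r\|_{L^\infty(\R)}\le Cr^\alpha[F]_\alpha .
\end{equation}
For a compact boundary, \eqref{H2} has a homogeneous version. The decomposition in its proof follows \cite[Section 3]{A}.

\begin{prop}\label{hom}
Let $\Omega$ be a bounded or an exterior Lipschitz domain, and let $0\le\alpha<\beta_\Omega$. Then $O_r(\Phi[F_r])\le Cr^\alpha[F]_\alpha$ for $F\in L^2(\R)$ and $r\le1$.
\end{prop}

\begin{proof}
With $w=\Delta^{-1}\D F$ in $\R$, put $\phi=\D w$ and $\Psi=\nabla w-(\nabla w)^T$. These are combinations of double Riesz transforms of $F$. Hence they lie in $L^2$, and $[\phi]_\alpha+[\Psi]_\alpha\le C[F]_\alpha$ by \cite{Pe}. Moreover $\D F_r=\nabla\phi_r+\D\Psi_r$.

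Take $R_0$ and $\theta$ as in Proposition \ref{adm}, also in the bounded case. Let $G=\theta(\Psi_r-c)$, where $c$ is the mean of $\Psi_r$ over $B_{2R_0}$. The matrix $\Psi_r-G$ is skew-symmetric and is constant near $\overline{B_{R_0}}$. So its divergence is a solenoidal field in $L^2(\R)$ which vanishes near $\overline{B_{R_0}}$, and it belongs to $L^2_\sigma(\Omega)$. Therefore $\Phi[F_r]=\phi_r+\Phi[G]$ up to a constant.

We have $O_r(\phi_r)\le Cr^\alpha[F]_\alpha$ and $\|G\|_{(\alpha)}\le C[F]_\alpha$. By \eqref{moll},
\[
rM_r(\D G)\le C\big(r^\alpha+r\log(2/r)\big)[F]_\alpha\le Cr^\alpha[F]_\alpha .
\]
Now apply \eqref{H2}.
\end{proof}

\section{Local estimates for the Stokes equations}

Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. We consider $u\in V$ and $p\in L^2_{\rm loc}(\overline\Omega)$ satisfying
\begin{equation}\label{gen}
\lambda u-\Delta u+\nabla p=\D H+f,\qquad H,f\in L^2(\Omega),\quad\lambda\in\Sigma\cup\{0\}.
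\end{equation}
In general $\nabla p\notin L^2$, so we first smooth the pressure.

\begin{lem}\label{smooth}
Assume \eqref{gen}, and let $\ell\le1$. There is a function $p_\ell$ with $\nabla p_\ell\in L^2(\Omega)$ such that
\[
k=|p-p_\ell|+\ell|\nabla p_\ell|\quad\text{and}\quad e=|\nabla u|+|H|+\ell|f-\lambda u|
\]
satisfy $\|k\|_2\le C\|e\|_2$ and $M_r(k)\le CM_r(e)$ for all $r\ge\ell$. The field $G=\nabla u+H-(p-p_\ell)I$ belongs to $\mathcal H$, and
\begin{equation}\label{divG}
\D G=\lambda u-f+\nabla p_\ell .
\end{equation}
\end{lem}

\begin{proof}
Take an $\ell$-partition and put $p_\ell=\sum c_j\eta_j$, where $c_j$ is the mean of $p$ over $\Omega_\ell(x_j)$. This construction reproduces constants. So the Ne\v{c}as inequality gives
\[
\|k\|_{L^2(\Omega_\ell(x))}\le C\inf_c\|p-c\|_{L^2(\Omega_{3\ell}(x))}\le C\|e\|_{L^2(\Omega_{3\Lambda\ell}(x))}.
\]
The two estimates follow by covering, and \eqref{divG} follows from \eqref{gen}.
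\end{proof}

\begin{lem}\label{energy}
Assume \eqref{gen}, and let $r\le1$. Put $\E=M_r(|\nabla u|+|\lambda|^{1/2}|u|)$ and $b=M_r(H)+rM_r(f)$. Then
\begin{equation}\label{E1}
\E^2\le Cr^{-1}M_r(u)\big(O_r(p)+\E+b\big)+Cb\,\E .
\end{equation}
If $\lambda=0$, then
\begin{equation}\label{E2}
M_r(\nabla u)\le C\big(r^{-1}M_r(u)+b\big).
\end{equation}
Both estimates also hold for $\Omega=\R$.
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(B_r(x))$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}(x)$ and $|\nabla\eta|\le C/r$. Test \eqref{gen} with $\eta^2\bar u$. Since $|\lambda a_1+a_2|\ge c(|\lambda|a_1+a_2)$ for $a_1,a_2\ge0$, we get, for every constant $c_0$,
\begin{align*}
\int\eta^2\big(|\lambda||u|^2+|\nabla u|^2\big)\le{}&\frac Cr\int_{\Omega_r(x)}\big(|p-c_0|+|\nabla u|+|H|+r|f|\big)|u|\\
&+C\int_{\Omega_r(x)}|H||\nabla u| .
\end{align*}
Take the supremum over $x$ and use $M_r\le CM_{r/2}$. This proves \eqref{E1}. If $\lambda=0$, the Ne\v{c}as inequality gives $O_r(p)\le C(\E+b)$. Since $\E<\infty$, \eqref{E2} follows.
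\end{proof}

The next lemma is the only place where we need more than a Lipschitz boundary.

\begin{lem}\label{sup}
Let $\Omega$ be as in Theorem \ref{T3}. Let $(u,p)$ solve \eqref{res}, and let $r\le\min\{1,\ell\}$ and $x\in\Omega$. Then
\[
\|u\|_{L^\infty(\Omega_r(x))}\le Cr^{-\frac n2}\big\||u|+r|\nabla u|\big\|_{L^2(\Omega_{2r}(x))}+Cr^{1+\alpha}[F]_\alpha .
\]
\end{lem}

\begin{proof}
This is a standard consequence of the following solvability property of a bounded domain $D$. There is $q>n$ such that, for $2\le m\le q$ and $\int_Dg=0$, the problem
\[
-\Delta v+\nabla\pi=f,\quad\D v=g\ \text{ in }D,\qquad v=0\ \text{ on }\partial D
\]
has a unique solution with $\|v\|_{W^{1,m}}+\|\pi\|_{L^m/\mathbb C}\le C(\|f\|_{W^{-1,m}}+\|g\|_{L^m})$.

For $n\le3$ this holds in all bounded Lipschitz domains, with $q$ and $C$ depending on the Lipschitz character \cite{BS,MW}; see also \cite[Section 2]{Sh2}. In smooth domains it holds for all $n$ and $q<\infty$ \cite[Section IV.6]{Ga}. Fix a smooth domain with a flat piece of boundary. By a Neumann series, the property persists for its image under $(y',y_n)\mapsto(y',y_n+\psi(y'))$ when $\|\nabla\psi\|_{L^\infty}$ is small. This provides boundary patches $D$ in the uniformly $C^1$ case.

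By scaling and covering, it suffices to work on one such patch or on an interior ball, of unit size, with $|\lambda|\le1$. Subtract from $F$ and $p$ their means. Then $\|F\|_{L^q}\le C[F]_\alpha$ by the John--Nirenberg and Campanato theorems, and $\|p\|_{L^2}$ is controlled by the Ne\v{c}as inequality.

Suppose that $(u,p)\in W^{1,m}\times L^m$ on the support of a cut-off function $\eta$. The pair $(\eta u,\eta p)$ solves the problem above with $g=u\cdot\nabla\eta$ and
\[
f=\D(\eta F)-F\nabla\eta-\lambda\eta u-2(\nabla u)\nabla\eta-u\Delta\eta+p\nabla\eta .
\]
These data lie in $L^{m_1}$ and $W^{-1,m_1}$, where $1/m_1=\max\{1/m-1/n,1/q\}$. Starting from $m=2$, we reach $W^{1,q}\subset L^\infty$ in finitely many steps.
\end{proof}

\section{A priori estimates for the Stokes flow}

For $\lambda\in\Sigma$ and $F\in L^2(\R)$, let $u=u_\lambda\in V$ be the weak solution of \eqref{res}. Recall that $\ell=|\lambda|^{-1/2}$.

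\subsection{Small scales}

\begin{prop}\label{small}
Let $\Omega$ be $L^1$-admissible and $0\le\alpha<1$. There are $N\ge1$ and $C$ such that, if $r=N\ell\le1$, then
\[
M_\ell\big(|\nabla u|+\ell^{-1}|u|\big)\le C\big(\ell^\alpha[F]_\alpha+O_r(\Phi[F_r])\big).
\]
If $\Omega$ is moreover as in Theorem \ref{T3}, then
\begin{equation}\label{small2}
\|u\|_\infty\le C\ell\big(\ell^\alpha[F]_\alpha+O_r(\Phi[F_r])\big).
\end{equation}
\end{prop}

\begin{proof}
Until $N$ is fixed, all constants are independent of $N$. Write \eqref{res} in the form \eqref{gen}, with $H=F-F_r$ and $f=\D F_r$. Let $\E$ and $b$ be as in Lemma \ref{energy}. Then $\E<\infty$ because $u\in V$, and $b\le Cr^\alpha[F]_\alpha$ by \eqref{moll}.

Take $p_\ell$ and $G$ from Lemma \ref{smooth}. Since $\ell|\lambda u|=\ell^{-1}|u|$ and $\ell\le r$,
\[
M_r(p-p_\ell)+M_r(|G|_\ell)\le C(\E+b).
\]
Apply $\Q$ to \eqref{divG}. As $\Q u=0$, we find $p_\ell=\Phi[G]+\Phi[F_r]$ up to a constant. Now \eqref{H1}, with $\rho=\ell$ and $R=r$, gives
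\[
O_r(p)\le CN^{\frac12}(\E+b)+O_r(\Phi[F_r]).
\]
Since $r^{-1}M_r(u)\le\E/N$, the energy inequality \eqref{E1} becomes
\[
\E^2\le CN^{-\frac12}\E^2+C\big(b+O_r(\Phi[F_r])\big)\E .
\]
Fix $N$ so that $CN^{-1/2}\le1/2$. The first assertion follows from $M_\ell\le N^{n/2}M_r$. Lemma \ref{sup}, with radius $\ell$, then gives \eqref{small2}.
\end{proof}

\subsection{Large scales}
Let $\Gamma_\lambda$ be the fundamental tensor of the Stokes resolvent problem in $\R$. It is even, and for $\lambda\in\Sigma$ it satisfies
\begin{equation}\label{kernel}
\begin{aligned}
|\nabla\Gamma_\lambda(x)|&\le C|x|^{1-n}(1+|x|/\ell)^{-2}&&(n\ge2),\\
|\Gamma_\lambda(x)|&\le C|x|^{2-n}&&(n\ge3),\\
\Big|\Gamma_\lambda(x)-\frac1{4\pi}\log_+\Big(\frac{\ell}{|x|}\Big)I\Big|&\le C&&(n=2).
\end{aligned}
\end{equation}
See \cite{Sh1} for $n\ge3$ and \cite{BV,GT} for $n=2$.

\begin{prop}\label{large}
Let $\Omega$ be a bounded or an exterior domain as in Theorem \ref{T3}, and let $0\le\alpha<1$. Then $\|u\|_\infty\le C\ell^{1+\alpha}[F]_\alpha$ for $\ell\ge1/N$.
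\end{prop}

\begin{proof}
Put $b=\ell^{1+\alpha}[F]_\alpha$, so that $[F]_\alpha\le Cb$ and $|\lambda|\le N^2$. If $\Omega$ is bounded, subtract from $F$ its mean over a ball containing $\Omega$. The energy estimate gives $\|u\|_{W^{1,2}}\le C[F]_\alpha$, and Lemma \ref{sup} with $r=1/N$ completes the proof. From now on let $\Omega$ be exterior, with $\partial\Omega\subset B_{R_0}$ and $R_0\ge2$. Extend $u$ by zero.

\emph{Step 1: the whole space solution.} Let $U=\Gamma_\lambda*\D F\in W^{1,2}(\R)$. The kernel $\nabla\Gamma_\lambda$ is odd and integrable, so in computing $U(x)$ we may subtract $F_{B_\ell(x)}$ from $F$. Summing over the annuli of radius $2^k\ell$, we get
\[
|U(x)|\le C\sum_{k\in\mathbb Z}2^k\ell\,(1+2^k)^{-2}(1+|k|)(1+2^k)^\alpha\ell^\alpha[F]_\alpha\le Cb .
\]
Apply \eqref{E2} in $\R$ with $r=1$, $H=F-\omega*F$ and $f=\D(\omega*F)-\lambda U$. It yields $\|U\|_{W^{1,2}(B_{5R_0})}\le Cb$.

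\emph{Step 2: near the obstacle.} A cut-off and the Bogovski\u{\i} operator give a solenoidal field $W\in W^{1,2}_0(B_{2R_0})$ with $W=U$ in $B_{R_0}$ and $\|W\|_{W^{1,2}}\le Cb$. Let $w=u-U$. It solves the homogeneous resolvent equations in $\Omega$, and $w+W\in V$ by \cite[Section III.4]{Ga}. Testing with $w+W$, we obtain
\[
\|\nabla w\|_2+|\lambda|^{\frac12}\|w\|_2\le Cb .
\]
As $u$ vanishes on the obstacle, the Poincar\'e inequality gives $\|u\|_{W^{1,2}(B_{5R_0})}\le Cb$. By Lemma \ref{sup},
\begin{equation}\label{near}
|u|+|w|\le Cb\quad\text{in }B_{4R_0}.
\end{equation}

\emph{Step 3: away from the obstacle.} Let $\pi$ be the pressure of $w$ in $\{|x|>R_0\}$. Normalize it so that its $L^2$-norm over $\{R_0<|x|<2R_0\}$ is at most $Cb$, and extend it by zero. The distribution $\mu=\lambda w-\Delta w+\nabla\pi$ is supported in $\overline{B_{R_0}}$ and satisfies
\[
|\langle\mu,\varphi\rangle|\le Cb\|\varphi\|_{W^{1,\infty}(B_{2R_0})}.
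\]
Uniqueness in $W^{1,2}(\R)$ gives $w=\Gamma_\lambda*\mu$. Let $\mu_0=\langle\mu,1\rangle$ be the net force. Then $|\mu_0|\le Cb$, and by \eqref{kernel},
\begin{equation}\label{far}
|w(x)-\Gamma_\lambda(x)\mu_0|\le Cb\quad\text{for }|x|\ge3R_0 .
\end{equation}
For $n\ge3$ this already shows $|w|\le Cb$. For $n=2$, compare \eqref{near} and \eqref{far} on $|x|=3R_0$. By \eqref{kernel}, we get $|\mu_0|(1+\log_+\ell)\le Cb$. Since $|\Gamma_\lambda(x)|\le C(1+\log_+\ell)$ for $|x|\ge3R_0$, we again have $|w|\le Cb$. Hence $|u|\le|w|+|U|\le Cb$.
\end{proof}

\subsection{The semigroup}
For $\tau>0$ let $\gamma_\tau$ be the boundary of $\Sigma\cap\{|\lambda|\ge\tau\}$, oriented upwards. In $L^2(\Omega)$ we have
\begin{equation}\label{dunford}
S(t)\p\D F=\frac1{2\pi i}\int_{\gamma_\tau}e^{\lambda t}u_\lambda\,d\lambda .
\end{equation}
If $\tau\ge1/t$, then
\begin{equation}\label{contour}
\int_{\gamma_\tau}|e^{\lambda t}||\lambda|^{-\frac{1+\alpha}2}|d\lambda|\le Ce^{\tau t}\tau^{\frac{1-\alpha}2}.
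\end{equation}

\begin{proof}[Proof of Theorem \ref{T1} and of the estimates in Theorem \ref{T2}]
Let $\alpha<\beta_\Omega$. Propositions \ref{adm}, \ref{hom}, \ref{small} and \ref{large} give
\[
\|u_\lambda\|_\infty\le C|\lambda|^{-\frac{1+\alpha}2}[F]_\alpha\quad\text{for all }\lambda\in\Sigma .
\]
Taking $\tau=1/t$ in \eqref{dunford} and \eqref{contour} proves \eqref{main}. The zero extension of $F\in L^\infty(\Omega)$ satisfies $[F]_0\le C\|F\|_\infty$. This gives the first inequality in \eqref{end}, and the second is its dual.
\end{proof}

The same argument gives a criterion for general domains.

\begin{prop}\label{suff}
Let $\Omega$ be as in Theorem \ref{T3} and $L^1$-admissible. Let $0\le\alpha<1$, and suppose that
\begin{equation}\label{Hr}
O_r(\Phi[F_r])\le Cr^\alpha\|F\|_{(\alpha)},\qquad r\le1,\quad F\in L^2(\R).
\end{equation}
Then \eqref{S} holds for every $T_0<\infty$. The assumption \eqref{Hr} is satisfied if $\alpha<\beta_\Omega$.
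\end{prop}

\begin{proof}
Use \eqref{small2}, \eqref{dunford} and \eqref{contour} with $\tau=N^2+1/t$. The last assertion follows from \eqref{H2} and \eqref{moll}.
\end{proof}

\section{Necessity and optimality}

In this section $\Omega$ is as in Theorem \ref{T3}, and $0\le\alpha<1$.

\subsection{Two constructions}
We first turn the estimate \eqref{S} into a decomposition of $\D F$.

\begin{lem}\label{decomp}
Assume \eqref{S}, and let $\ell^2\le\min\{1,T_0\}$. Let $F\in W^{1,2}(\R)$ and $f=\D F$ satisfy $\|F\|_{(\alpha)}\le1$ and $\|f\|_\infty\le\ell^{\alpha-1}$. Then
\begin{equation}\label{dec}
f=U+\nabla p_\ell-\D G,\qquad G=\nabla u-(p-p_\ell)I\in\mathcal H,
\end{equation}
with $U\in L^2_\sigma$, $u\in V$ and $\nabla p_\ell\in L^2$. The function
\[
g=|G|_\ell+|\nabla u|+|p-p_\ell|+\ell|\nabla p_\ell|
\]
satisfies $M_\ell(g)\le C\ell^\alpha$ and $\|g\|_2\le C\ell\|f\|_2$.
\end{lem}

\begin{proof}
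Set $U=S(\ell^2)\p f$ and $u=\int_0^{\ell^2}S(t)\p f\,dt$. Then $Au=\p f-U$, so $-\Delta u+\nabla p=f-U$ for some $p$. By \eqref{S},
\[
M_\ell(u)\le C\ell^{1+\alpha},\qquad M_\ell(U)\le C\ell^{\alpha-1}.
\]
Hence $M_\ell(\nabla u)\le C\ell^\alpha$ by \eqref{E2}. Moreover $\|U\|_2\le\|f\|_2$ and $\|\nabla u\|_2^2=(f-U,u)\le2\ell^2\|f\|_2^2$. Now apply Lemma \ref{smooth} with $\lambda=0$, $H=0$ and the force $f-U$.
\end{proof}

Next we show that forces in boundary strips of different widths can be superposed at no cost in the norm $\|\cdot\|_{(\alpha)}$.

\begin{lem}\label{test}
Let $\mathcal S=\{1,2^{-1},\dots,2^{-J}\}$. For $s\in\mathcal S$, let $f_s\in L^2(\Omega)$ vanish on $\{d\ge2s\}$ and satisfy $\|f_s\|_\infty\le s^{\alpha-1}$. There is $F\in W^{1,2}(\R)$ with $\D F=\sum_{s}f_s$ in $\Omega$ and $\|F\|_{(\alpha)}\le C$, where $C$ is independent of $J$.
\end{lem}

\begin{proof}
Fix $q<\infty$ with $\gamma=1-n/q>\alpha$. Given $s$, take a maximal $s$-separated set $\{z_i\}\subset\partial\Omega$. Split $f_s$ into disjointly supported pieces, the $i$-th vanishing outside $B_{3s}(z_i)$. By (b), we can make each piece have mean zero by adding a constant on a ball of radius $s/\Lambda$ in $B_s(z_i)\setminus\overline\Omega$. Apply the Bogovski\u{\i} operator of $B_{3s}(z_i)$, which is bounded from $L^m$ to $W^{1,m}_0$ for $m=2,q$, and sum over $i$.

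We obtain $F_s\in W^{1,2}(\R)$ with $\D F_s=f_s$ in $\Omega$. It is supported in $\{d\le3s\}$, and by Morrey's inequality
\[
|F_s|\le Cs^\alpha,\qquad|F_s(x)-F_s(y)|\le Cs^{\alpha-\gamma}|x-y|^\gamma .
\]
On a ball of radius $r\le1$, the $L^2$-mean oscillation of $F_s$ is at most $Cs^\alpha(r/s)^\gamma$ if $s\ge r$. By (b), it is at most $Cs^\alpha(s/r)^{1/2}$ if $s<r$. The sum of these bounds over dyadic $s$ is at most $Cr^\alpha$. On a ball of radius $r\ge1$, the $L^2$-mean of $F_s$ is at most $Cs^{\alpha+1/2}$, which is summable. So $F=\sum F_s$ has the required properties.
\end{proof}

\subsection{Necessity of admissibility}

\begin{prop}\label{nec}
If \eqref{S} holds, or if $\alpha>0$ and \eqref{H} holds, then $\Omega$ is $L^1$-admissible.
\end{prop}

\begin{proof}
Fix $x\in\Omega$, $\zeta\in Z_1(x)$ and $h=h_\zeta$. We do not yet know that the integrals in \eqref{N} are finite, so we truncate them with a parameter $L>0$. For dyadic $s\le1$, let $\mathcal T_s$ be the set of real vector fields $f_s$ on $\Omega$ with
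\[
f_s=0\ \text{on }\{d\ge2s\},\qquad\|f_s\|_\infty\le s^{\alpha-1},\qquad\|f_s\|_2\le s^{-\frac12}L .
\]
Let $\mathcal T$ be the set of real matrix fields $H$ which vanish outside $(\Omega\cap\{d>1\})\setminus B_2(x)$ and satisfy $\|H\|_\infty\le1$, $\|H\|_2\le L$. The numbers
\[
X_s=\sup_{f_s\in\mathcal T_s}\int f_s\cdot\nabla h,\qquad Y=\sup_{H\in\mathcal T}\int H:\nabla^2h
\]
are finite and nonnegative. It suffices to bound $X_1+Y$ independently of $x$, $\zeta$ and $L$. Indeed, as $L\to\infty$ this gives \eqref{N}, except for the integral of $|\nabla^2h|$ over $B_2(x)\cap\{d>1\}$, which is bounded by interior estimates. Below, constants are independent of $x$, $\zeta$, $L$ and $J$.

\emph{Step 1: the test force.} Let $\mathcal S$ be as in Lemma \ref{test}, and put $\ell=2^{-J}/(8\Lambda)$. For $f_s\in\mathcal T_s$ and $H\in\mathcal T$, set
\[
f=\sum_{s\in\mathcal S}f_s-\D(\omega*H).
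\]
By Lemma \ref{test}, $f=\D F$ in $\Omega$ for some $F\in W^{1,2}(\R)$, and
\begin{equation}\label{fb}
\|F\|_{(\alpha)}\le C,\qquad\|f\|_\infty\le C\ell^{\alpha-1},\qquad\|f\|_2\le C\ell^{-\frac12}L .
\end{equation}
The mean value property gives $\omega*\nabla^2h=\nabla^2h$ wherever $H\ne0$. Therefore
\begin{equation}\label{supf}
\sum_{s\in\mathcal S}X_s+Y=\sup\int f\cdot\nabla h,
\end{equation}
where the supremum is over all such $f$. If \eqref{H} holds, take $J=0$. By \eqref{dual}, the right-hand side of \eqref{supf} is at most $\sup O_1(\Phi[F])\le C$, and we are done. From now on we assume \eqref{S} and $\ell^2\le T_0$.

\emph{Step 2: reduction to a boundary layer.} By \eqref{fb} and Lemma \ref{decomp}, we have \eqref{dec} with
\begin{equation}\label{gb}
M_\ell(g)\le C\ell^\alpha,\qquad\|g\|_2\le C\ell^{\frac12}L .
\end{equation}
Since $U\in L^2_\sigma$,
\[
\int f\cdot\nabla h=-\int p_\ell\,\zeta-\int\D G\cdot\nabla h .
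\]
The first term is at most $CM_\ell(\nabla p_\ell)\le C/\ell$. For the second we use \eqref{ibp} with $\rho=\ell$. This is legitimate because $\chi\nabla h\in W^{1,2}_0(\Omega)$. As $\D u=0$, we have $\int\partial_ju_i\,\partial_i(\chi\partial_jh)=0$. Hence
\[
\int\chi\,G:\nabla^2h=-\int\partial_ju_i\,\partial_i\chi\,\partial_jh-\int\chi(p-p_\ell)\zeta .
\]
The last integral is bounded by $CM_\ell(g)$. All other terms live in $\{d<2\ell\}$, so
\begin{equation}\label{layer}
\int f\cdot\nabla h\le\frac C\ell+\frac C\ell\int_{\{d<2\ell\}}g\,|\nabla h| .
\end{equation}

\emph{Step 3: the layer is controlled by each $X_s$.} Fix $s\in\mathcal S$, and put $\sigma=s/(4\Lambda)\ge2\ell$. Take a maximal $\sigma$-separated set $\{x_i\}$ in $\Omega\cap\{d<2\ell\}$, and let $P_i=\Omega_\sigma(x_i)\cap\{d<2\ell\}$. The sets $P_i$ with $|x_i-x|\le2$ lie in $B_3(x)$. By \eqref{dual} and \eqref{gb}, they contribute at most $C/\ell$ to \eqref{layer}.

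For the other $i$, the function $h$ is Neumann-harmonic in $\Omega_1(x_i)$. Lemma \ref{strip} and \eqref{RH} give
\[
\|\nabla h\|_{L^2(P_i)}\le C(\ell/s)^{\frac12}s^{-\frac n2}\|\nabla h\|_{L^1(\Omega_{s/2}(x_i))}.
\]
So these $i$ contribute at most $C\int y|\nabla h|$, where
\[
y=(\ell s)^{-\frac12}s^{-\frac n2}\sum_i\|g\|_{L^2(P_i)}1_{\Omega_{s/2}(x_i)} .
\]
The function $y$ vanishes on $\{d\ge2s\}$, and the sets in the sum have bounded overlap. By \eqref{cover} and \eqref{gb},
\[
\|y\|_\infty\le Cs^{-1}\ell^\alpha\le Cs^{\alpha-1},\qquad\|y\|_2\le C(\ell s)^{-\frac12}\|g\|_2\le Cs^{-\frac12}L .
\]
Thus a fixed multiple of $y\nabla h/|\nabla h|$ belongs to $\mathcal T_s$, and $\int y|\nabla h|\le CX_s$.

\emph{Step 4: absorption.} Combining \eqref{supf}, \eqref{layer} and Step 3, we obtain
\[
\sum_{s\in\mathcal S}X_s+Y\le\frac{C_0}\ell+C_0\min_{s\in\mathcal S}X_s\le\frac{C_0}\ell+\frac{C_0}{J+1}\sum_{s\in\mathcal S}X_s .
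\]
Fix $J\ge2C_0$ so large that $\ell^2\le T_0$. Then $X_1+Y\le2C_0/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) follows from Propositions \ref{suff} and \ref{nec}.

For (ii), Campanato's theorem shows that \eqref{H} is equivalent to
\begin{equation}\label{Hc}
O_r(\Phi[F])\le Cr^\alpha\|F\|_{(\alpha)},\qquad r\le1,\quad F\in W^{1,2}(\R).
\end{equation}
If this holds, then $\Omega$ is $L^1$-admissible by Proposition \ref{nec}. Applying \eqref{Hc} to $F_r$ gives \eqref{Hr}, and \eqref{S} follows from Proposition \ref{suff}.

Conversely, assume \eqref{S}. Then $\Omega$ is $L^1$-admissible. By (i) with exponent $0$, we may take $T_0=1$. Let $\|F\|_{(\alpha)}\le1$ and $r\le1$. By \eqref{moll}, Lemma \ref{decomp} applies to a fixed multiple of $F_r$, with $\ell=r$. It gives $\Phi[F_r]=p_\ell-\Phi[G]$ up to a constant. The Poincar\'e inequality and \eqref{H1} yield $O_r(\Phi[F_r])\le Cr^\alpha$.

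Now let $\rho_k=2^{-k}r$ and $G_k=F_{\rho_{k+1}}-F_{\rho_k}$. Then $F-F_r=\sum_{k\ge0}G_k$ in $W^{1,2}$. By \eqref{moll}, $M_{\rho_k}(|G_k|_{\rho_k})\le C\rho_k^\alpha$. Hence \eqref{H1} gives $O_r(\Phi[G_k])\le C(k+1)2^{-k\alpha}r^\alpha$. Summing over $k$ proves \eqref{Hc}.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $\Omega$ be a bounded Lipschitz domain which agrees with a cone in $B_1$. Let $Y$ be a Neumann eigenfunction of the spherical section, with eigenvalue $\nu(\nu+n-2)$, where $0<\nu<1$. It is bounded. Let $\theta\in C_c^\infty(B_1)$ be radial and equal to $1$ near $0$, and put
\[
\Phi=\theta(x)\,|x|^\nu\,Y(x/|x|).
\]
Then $\Phi$ satisfies the Neumann condition, and $\Delta\Phi$ is bounded with mean zero. Choose $f\in W_0^{1,q}(\Omega)$, $q>n$, with $\D f=\Delta\Phi$. Then $\Q f=\nabla\Phi$. Cutting off the gradient of the Newton potential of $f$ gives $F\in C^1_c(\R)$ with $\D F=f$ in $\Omega$. So \eqref{H} fails for $\nu<\alpha<1$. By Theorem \ref{T3}\,(ii), \eqref{S} fails, and hence so does \eqref{main}.

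For $n=2$, a sector of opening $\vartheta\in(\pi,2\pi)$ has $\nu=\pi/\vartheta$. This is arbitrarily close to $1/2$.

For $n=3$, take the cone $\{x_3>k(|x_1|-|x_2|)\}$ with $k$ large. Let $\varrho$ be the spherical distance to the north pole. The section meets the plane $\{x_2=0\}$ only where $\varrho<1/k$. Hence
\[
\operatorname{sgn}(x_2)\min\Big\{1,\frac{\log_+(k\varrho)}{\log k}\Big\}
\]
belongs to $W^{1,2}$ of the section. It has mean zero, its $L^2$-norm is bounded below, and its energy is at most $C/\log k$. So the first positive eigenvalue, and with it $\nu$, tends to $0$ as $k\to\infty$.

Finally let $\alpha=1$, and let $\Omega$ be any domain. We may assume $0\in\Omega$. Take a compactly supported Lipschitz field $F$ equal to $x_1\,x\otimes x/|x|^2$ near $0$. If \eqref{main} held with the Lipschitz semi-norm, letting $t\to0$ would give $\nabla\Phi[F]\in L^\infty$. Near $0$, however,
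\[
\Delta\Phi[F]=n(n-1)\frac{x_1}{|x|^2}=(n-1)\Delta(x_1\log|x|),
\]
so $\nabla\Phi[F]$ is unbounded.
\end{proof}

\begin{rems}\label{final}
(i) The proof of \cite[Lemma 3.3]{A} does not use that the data vanish near $\partial\Omega$. It shows that \eqref{H} holds in a uniformly $C^1$-domain which is admissible, in the sense of \cite{A}, for a single $\alpha\in(0,1)$. So the domains in \cite[Theorem 1.3]{A} are all $L^1$-admissible, and the endpoint estimate holds in them for $t\le T_0$.

(ii) Inserting $\lambda^k$ in \eqref{dunford} shows that $t^k\partial_t^kS(t)\p\D F$ obeys the same bounds as $S(t)\p\D F$.

(iii) In a uniformly Lipschitz domain of any dimension, Theorem \ref{T3} remains true when the $L^\infty$-norm in \eqref{S} is replaced by $M_{\sqrt t}$. The proof is the same, with Lemma \ref{sup} omitted. We do not obtain the pointwise bound in general Lipschitz domains of dimension $n\ge4$.

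(iv) At $\alpha=0$, Lemma \ref{test} produces fields of logarithmic size. Thus we prove that $L^1$-admissibility is necessary for \eqref{S}, with its $BMO$-type norm. We do not claim that it is necessary for the weaker estimate with $\|F\|_\infty$ on the right-hand side.
\end{rems}

\end{document}
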